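\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}

\title[Determinantal quartic 3-folds via three matrices]
{Birational geometry of determinantal quartic 3-folds via three matrices}
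\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leal, Lozano Huerta and Vite determined the stable base locus chambers and the
birational models of the blow-up of $\PP^3$ along a curve of degree 10 and
genus 11 that is general in one of three families. We give a short proof of
their theorem by writing each blow-up as the variety of kernels of a matrix.
The proof also corrects the description of one of the models.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
When a smooth cubic surface is written as a $3\times3$ determinant, the right
and left kernels of the matrix give two contractions onto $\PP^2$. In the same
way, a general linear determinantal quartic in $\PP^4$ has two small
resolutions. Each is the blow-up $X=Bl_C\PP^3$ of a curve $C$ of degree 10 and
genus 11.

\medskip\noindent
The smooth irreducible curves with these invariants form an irreducible family
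\cite[\S2.5]{BL}. Leal, Lozano Huerta and Vite \cite{LLV} study three types:
arithmetically Cohen--Macaulay (ACM) curves, \textit{semicanonical} curves
(those with $\omega_C\cong\OO_C(2)$), and curves on a smooth cubic surface.
Their main theorem says that for a general curve of each type $X$ has four
stable base locus chambers, with explicit birational models. We reprove it in
the detailed form below. Here $H$ is the pullback of a plane, $E$ is the
exceptional divisor, and $X(D)=\Proj\bigoplus_m H^0(X,mD)$. The cone spanned by
two classes is written $[D_1,D_2]$, and a round bracket removes a boundary ray.

\begin{mainthm}\label{thmA}
Let $C$ be general of one of the three types. There is a diagram
\begin{equation}\label{link}
\vcenter{\xymatrix@R=1.2pc{
& X\ar[dl]_{\pi}\ar@{-->}[rr]\ar[dr]^{f} & & X^+\ar[dl]_{f^+}\ar[dr]^{\pi^+}\\
\PP^3 && Y && Z}}
\end{equation}
together with classes $A,B$, a prime divisor $J$ and a curve $L$ on $X$, as
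follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
 & ACM & semicanonical & on a cubic $S$\\ \hline
$A$ & $4H-E$ & $4H-E$ & $5H-E$\\
$B$ & $11H-3E$ & $11H-3E$ & $4H-E$\\
$J$ & $40H-11E$ & $40H-11E$ & $S\sim 3H-E$\\
$L$ & twenty 4-secant lines & twenty 4-secant lines & two 5-secant lines\\
$Y$ & 20-nodal quartic & 20-nodal double quadric & image of $X$ in $\PP^{15}$\\
$X^+$ & flop of $L$ & flop of $L$ & inverse flip of $L$\\
$Z$ & $\PP^3$ & $\PP^3$ & Pfaffian in $\PP(1^5,2^2)$
\end{tabular}
\end{center}
\begin{enumerate}[(I)]
\item $\Eff(X)=[J,E]$ has exactly four stable base locus chambers,
$$(H,E],\qquad [A,H],\qquad [B,A),\qquad [J,B),$$
with stable base loci $E$, $\emptyset$, $L$ and $J$, respectively.
\item The model $X(D)$ is $\PP^3$ on $[H,E)$, $X$ on $(A,H)$, $Y$ at $A$,
$X^+$ on $(B,A)$, and $Z$ on $(J,B]$.
\end{enumerate}
\end{mainthm}

\noindent
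Theorems \ref{thmACM}, \ref{thmSemi} and \ref{thmCubic} prove the three columns
and describe the maps. They correspond to Theorems 3.16, 4.3 and 5.15 of
\cite{LLV}, together with the chamber decompositions that precede those
theorems.

\medskip\noindent
Our method is to write down the diagram first, after which (I) and (II) are
formal. A presentation of $\II_C$ exhibits $X$ as $\{Mx=0\}$ for a square
matrix $M$. In the first two cases $X^+$ is $\{M^Tx=0\}$, and the adjugate of
$M$ gives the classes $B$ and $J$. In the third case $M$ is skew-symmetric, and
$X,Y,X^+,Z$ are four torus quotients of one affine variety.

\medskip\noindent
One assertion of \cite{LLV} has to be corrected. Item (4) of their Theorem 5.15
identifies $X(-K_X)$, for $C$ on a cubic, with the image $Y_0\subset\PP^4$ of
$|-K_X|$, and describes it as a $\QQ$-factorial quartic with ten nodes and an
elliptic singularity. In fact these are two different varieties, and we
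determine both. The model $Z=X(-K_X)$ is $\QQ$-factorial and has an elliptic
singularity, but it is not a hypersurface. For the quartic, which also appears
in \cite[Cor.~B]{LLV}, we obtain the following.

\begin{maincor}\label{corB}
If $C$ is general on a smooth cubic surface, then $|-K_X|$ maps $X$
birationally onto a quartic $Y_0\subset\PP^4$ whose singularities are ten nodes
and an elliptic triple point. This quartic is not $\QQ$-factorial.
\end{maincor}

\subsection*{Related results}
The proof in \cite{LLV} draws on liaison and Hartshorne--Rao modules, linear
systems on K3 surfaces, \texttt{Macaulay2} computations, the existence of
flops, the classification of weak Fano threefolds, and a construction of the
inverse flip by two blow-ups and two contractions. We need none of these, and
we use no result of \cite{LLV}.

For ACM curves the link was known earlier \cite{Pet,BL}; it is case 76 of
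\cite{CM}. The variety of kernels appears in \cite[\S1.1]{LLV}, and flopping by
transposition is classical; see \cite{JL} in general and \cite{BCLR} for
Calabi--Yau threefolds. Thus Section \ref{secACM} is essentially known, and our
contribution lies in the other two cases. For the last one we borrow the
technique of restricting a toric two-ray game \cite{BCZ}, which is applied to
Pfaffian equations in \cite{Cam}. Zikas \cite{Zik} classified the curves on
smooth cubics that start a Sarkisov link without giving a weak Fano blow-up;
ours is not among them. Duarte Guerreiro and Zikas \cite{DZ} proved that blowing
up any smooth curve on a cubic gives a Mori dream space.

\subsection*{Organization}
Section \ref{secPre} proves two general lemmas, and Section \ref{secCurves}
finds a presentation of $\II_C$ for each type of curve. Sections \ref{secACM},
\ref{secSemi} and \ref{secCubic} build diagram \eqref{link} in the three cases.

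\section{Preliminaries}\label{secPre}

\noindent
The ground field $\KK$ is algebraically closed of characteristic 0. We have
$\Pic X=\ZZ H\oplus\ZZ E$ and $-K_X=4H-E$. Strict transforms keep their names.
In particular, we identify divisors and linear systems on varieties that are
isomorphic in codimension one. We call a threefold singularity \textit{elliptic}
if a general hyperplane section through it has a resolution whose exceptional
locus is a smooth elliptic curve.

\medskip\noindent
Since $C$ is a local complete intersection, the Rees algebra of $\II_C$ is its
symmetric algebra. We use this in the following form.
\begin{itemize}
\item[$(*)$] If $\mathcal F\to\mathcal E\to\II_C(k)\to0$ is a presentation by
vector bundles, then $X$ is the zero scheme of $\mathcal F\to\OO(1)$ in
$\Proj\Sym\mathcal E$, and $\OO(1)|_X=kH-E$.
\end{itemize}

\subsection{Chambers via a diagram}
The first lemma reduces Theorem \ref{thmA} to the construction of \eqref{link}.

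\begin{lem}\label{chambers}
Suppose that $f,f^+,\pi^+$ in \eqref{link} are birational morphisms of normal
projective threefolds, with $X^+$ $\QQ$-factorial. Let $A$ and $B$ be pullbacks
of ample classes on $Y$ and $Z$. Assume that
\begin{enumerate}[(a)]
\item $f$ and $f^+$ are isomorphisms outside a nonempty finite set
$\Sigma\subset Y$, over which their fibers are curves;
\item $\pi^+$ contracts a prime divisor $J$;
\item $J,B,A,H,E$ span distinct rays, in this order, of a strictly convex cone.
\end{enumerate}
Then (I) and (II) hold with $L=f^{-1}(\Sigma)$.
\end{lem}

\begin{proof}
The divisor $E$ is $\pi$-exceptional and $J$ is $\pi^+$-exceptional. So for
$a,b\ge0$ and $m$ sufficiently divisible,
\begin{equation}\label{fixed}
|m(aH+bE)|=|maH|+mbE,\qquad |m(aB+bJ)|=|maB|+mbJ.
\end{equation}
Taking $a=0$ shows that $E$ and $J$ are not big. Hence they bound $\Eff(X)$.

The classes in $[A,H]$ are semiample on $X$, and those in $[B,A]$ are semiample
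on $X^+$, which contains $X\setminus L$ as an open set. With \eqref{fixed},
this gives the first two base loci, and gives the last two away from $L$. A
curve $\ell\subset L$ has $A\cdot\ell=0$, and therefore $H\cdot\ell>0$. By (c),
every class in $[J,A)$ is negative on $\ell$. So $L$ lies in the stable base
locus of every such class, and also in $J$. This proves (I).

As the Picard rank is two, the classes in $(A,H)$ and $(B,A)$ are interior to
the nef cones of $X$ and $X^+$, hence ample. The pullback of an ample class
under a birational morphism onto a normal variety has that variety as its
model. Together with \eqref{fixed}, this proves (II).
\end{proof}

\subsection{Flops via transposition}
Let $P$ be a smooth fourfold with a vector bundle $\UU$ of rank $n$, a line
bundle $\LL$, and a bilinear form $M:\UU\otimes\UU\to\LL$. Write $\PP(\UU)$ for
the bundle of lines in $\UU$, and set
$$Y=\{\det M=0\}\subset P,\qquad
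X_M=\{(y,x)\in\PP(\UU)\mid M_y(\,\cdot\,,x)=0\}.$$
Let $H$ and $H^+$ be the duals of the tautological line bundles on $X_M$ and
$X_{M^T}$.

\begin{lem}\label{transpose}
Assume that $X_M$ and $X_{M^T}$ are smooth irreducible projective threefolds,
that $\operatorname{rk}M\ge n-2$ everywhere, and that the scheme
$\Sigma=\{\operatorname{rk}M\le n-2\}$ is finite and reduced. Then $Y$ has
nodes at $\Sigma$ and is smooth elsewhere. The maps
$X_M\to Y\leftarrow X_{M^T}$ are isomorphisms outside $\Sigma$ and form the
Atiyah flop of the lines $\PP(\ker M_y)$, $y\in\Sigma$. Moreover,
$$H+H^+=(n-1)\,c_1(\LL)-2\,c_1(\UU).$$
\end{lem}

\begin{proof}
Near a point of corank $k$, row and column operations turn $M$ into
$I_{n-k}\oplus M'$. If $k=1$, both maps are isomorphisms there. If $k=2$, the
entries of $M'=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
generate the ideal of $\Sigma$, so they are local coordinates on $P$. Then $Y$
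is the node $ad=bc$, and the right and left kernels of $M'$ give its two small
resolutions.

The adjugate of $M$ is a section of
$\UU\otimes\UU\otimes\LL^{n-1}\otimes(\det\UU)^{-2}$. At each point of
$Y\setminus\Sigma$ it spans the tensor product of the two kernels. So it
trivializes $\OO(-H-H^+)\otimes\LL^{n-1}\otimes(\det\UU)^{-2}$ away from
finitely many curves.
\end{proof}

\section{Equations of curves of degree 10 and genus 11}\label{secCurves}

\noindent
In this section we find the three presentations to which $(*)$ will be applied.

\begin{lem}\label{presACM}
If $C$ is ACM, there is an exact sequence
$$0\to\OO(-1)^4\to\OO^5\to\II_C(4)\to0.$$
\end{lem}

\begin{proof}
For $k=2,3$ we have $h^0(\OO_{\PP^3}(k))=10k-10=\chi(\OO_C(k))$. Since
restriction to $C$ is onto, it is bijective and $h^1(\OO_C(k))=0$. So the ideal
of $C$ is 4-regular and contains no cubics, and its minimal resolution is
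therefore linear. The resolution has length one because $C$ is ACM, and
$h^0(\II_C(4))=35-30=5$.
\end{proof}

\noindent
A symplectic form on $\KK^4$ defines a \textit{null correlation bundle} $\NN$
on $\PP^3$, with fibers $\NN_x=x^\perp/x$. Every rank two bundle on $\PP^3$
with $c_1=0$, $c_2=1$ and no nonzero sections is of this form
\cite[Ch.~II, \S4.3]{OSS}.

\begin{lem}\label{presSemi}
If $C$ is semicanonical, there are a null correlation bundle $\NN$ and an exact
sequence
$$0\to\OO(-2)\to\NN(1)\to\II_C(4)\to0.$$
\end{lem}

\begin{proof}
By Serre's correspondence \cite[Thm.~1.1]{Har}, a smooth curve with
$\omega_C\cong\OO_C(k-4)$ is the zero scheme of a section of a rank two bundle
with $c_1=k$ and $c_2=\deg C$. Here $k=6$. Call the bundle $\NN(3)$, so that
$c_1(\NN)=0$ and $c_2(\NN)=1$. The Koszul complex of the section is the stated
sequence, and it remains to show that $H^0(\NN)=0$.

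A smooth curve of degree 10 on a plane, a quadric cone or a smooth quadric has
genus $36$, $16$ or $(a-1)(9-a)$ with $a\in\ZZ$, which is never 11. Hence
$H^0(\NN(-1))=H^0(\II_C(2))=0$. A nonzero section of $\NN$ would therefore
vanish in codimension two, along a curve of degree $c_2=1$. This line would
have a normal bundle of degree $c_1=0$ instead of 2.
\end{proof}

\noindent
Conversely, a $5\times4$ matrix of linear forms, or a section of $\NN(3)$, whose
degeneracy scheme is a smooth curve gives a sequence as above, and so a curve
of the corresponding type. This is an open condition on a vector space, and all
symplectic forms are equivalent. Thus \textit{a general curve of either type
comes from a general matrix or a general section}.

\subsection{Curves on a cubic surface}\label{subCubic}
Let $C$ lie on a smooth cubic $S=\{F_3=0\}$. Adjunction gives $C^2=30$, so the
class $R=4H-C$ on $S$ has $R\cdot H=2$ and $R^2=-2$. It is effective, because
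$\chi(R)=1$ and $h^2(R)=h^0(-H-R)=0$. A reduced plane conic has square $0$ and
a double line has square $-4$. So $R=\ell_1+\ell_2$ is a pair of skew lines,
with $C\cdot\ell_i=5$, and a quartic $F_4$ cuts out $C+\ell_1+\ell_2$ on $S$.

\medskip\noindent
Split the coordinates $x$ of $\PP^3$ into two columns $u,v$ of length two, with
$\ell_1=\{u=0\}$ and $\ell_2=\{v=0\}$. Then
$$F_3=u^T\alpha v,\qquad F_4=u^T\beta v,$$
for $2\times2$ matrices $\alpha$ of linear forms and $\beta$ of quadratic
forms. With new variables $s,t$ and $g=(g_1,g_2)$, put
\begin{equation}\label{skew}
M=\begin{pmatrix}g_1\eps&N\\-N^T&g_2\eps\end{pmatrix},\qquad
N=t\alpha-s\beta,\qquad
\eps=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}

\begin{lem}\label{presCubic}
The generators $s,t,g_1,g_2$ and the relations $Mx=0$ give a presentation
$$\OO(-6)^4\to\OO(-3)\oplus\OO(-4)\oplus\OO(-5)^2\to\II_C\to0$$
in which $s\mapsto F_3$ and $t\mapsto F_4$.
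\end{lem}

\begin{proof}
By symmetry we may work where $v\ne0$. The two relations $g_2\eps v=N^Tu$
eliminate $g_2$ and leave $u^TNv=0$, which follows from the other two:
\begin{equation}\label{rel}
g_1\,\eps u+t\,\alpha v-s\,\beta v=0.
\end{equation}
Where $u\neq0$, these eliminate $g_1$ and leave $tF_3=sF_4$. On this open set
$\II_C=(F_3,F_4)$.

Near $\ell_1$ we have $\alpha v\ne0$, because $S$ is smooth and
$dF_3=du^T\alpha v$ along $\ell_1$. Note that $F_3=\det(\eps u,\alpha v)$ and
$F_4=\det(\eps u,\beta v)$. So \eqref{rel} eliminates $t$ and leaves
$g_1F_3=sF_5$, where $F_5=\det(\beta v,\alpha v)$. On $S$ we can write
$\eps u=\lambda\,\alpha v$, and then $\lambda$ is a local equation of $\ell_1$
and $F_4=-\lambda F_5$. Hence $\II_C=(F_3,F_5)$ near $\ell_1$.

In both cases what remains is the Koszul presentation of $\II_C$. The resulting
local isomorphisms of the cokernel with $\II_C$ glue, since they all send $s$
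to $F_3$ and $\II_C$ is torsion free of rank one.
\end{proof}

\section{Mori program of $Bl_C\PP^3$ for an ACM curve}\label{secACM}

\noindent
Here Lemma \ref{transpose} applies directly to a $4\times4$ matrix of linear
forms.

\begin{theorem}\label{thmACM}
Theorem \ref{thmA} holds for a general ACM curve $C$. Moreover:
\begin{enumerate}[(1)]
\item $Y=X(-K_X)\subset\PP^4$ is a linear determinantal quartic with twenty
nodes, and $f$ contracts exactly the twenty 4-secant lines of $C$.
\item $X^+$ is the flop of these lines, and $\pi^+:X^+\to\PP^3$ is the blow-up
of a general ACM curve $C^+$ of degree 10 and genus 11, with exceptional
divisor $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{presACM} and $(*)$, $X\subset\PP^3\times\PP^4$ is cut out by four
general bilinear equations, and the hyperplane class $h$ of $\PP^4$ restricts
to $4H-E$. Write the equations as $M(y)x=0$, with $M$ a general $4\times4$
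matrix of linear forms on $\PP^4$. Then $X=X_M$ for $P=\PP^4$, $\UU=\OO^4$ and
$\LL=\OO(1)$. Since $M^T$ is also general, the projection $\pi^+$ of
$X^+:=X_{M^T}$ to $\PP^3$ is the blow-up of a general ACM curve $C^+$. Let $J$
be its exceptional divisor.

In the $\PP^{15}$ of matrices, those of rank one have codimension 9, and those
of rank at most two form a variety of codimension 4 and degree 20
\cite[Prop.~12.2, Ex.~19.10]{Harris}. By Bertini's theorem, Lemma
\ref{transpose} applies with $|\Sigma|=20$. A line in $\PP^3$ is 4-secant
precisely when $h=4H-E$ has degree zero on its strict transform. So the twenty
lines contracted by $f$ are exactly the 4-secants.

Lemma \ref{transpose} also gives $H+H^+=3h$, and comparing canonical classes
gives $4H^+-J=h$. Therefore
$$H^+=11H-3E,\qquad J=40H-11E.$$
As $\frac{11}{40}>\frac3{11}>\frac14$, Lemma \ref{chambers} applies with $A=h$
and $B=H^+$.
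\end{proof}

\section{Mori program of $Bl_C\PP^3$ for a semicanonical curve}\label{secSemi}

\noindent
This section repeats the previous argument with a $2\times2$ matrix, whose
transposition turns out to be a covering involution.

\begin{theorem}\label{thmSemi}
Theorem \ref{thmA} holds for a general semicanonical curve $C$. Moreover:
\begin{enumerate}[(1)]
\item $Y=X(-K_X)$ is a double cover of a smooth quadric $Q\subset\PP^4$,
branched along a surface of degree 8 with twenty nodes, and $f$ contracts
exactly the twenty 4-secant lines of $C$.
\item $X^+\cong X$, and under this isomorphism $\pi^+$ becomes $\pi$ and the
flop becomes the Galois involution of $Y\to Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\NN$ as in Lemma \ref{presSemi}. The isotropic planes $U\subset\KK^4$
form a smooth hyperplane section $Q\subset\PP^4$ of the Pl\"ucker quadric. Let
$h$ be its hyperplane class and $\UU$ its tautological bundle, so that
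$c_1(\UU)=-h$ and $c_2(\UU)$ is the class of a line. The variety of flags
$x\subset U\subset x^\perp$ is both $\PP(\UU)$ and $\Proj\Sym\NN(1)$, and the
tautological quotient $(x^\perp/U)\otimes\OO(H)$ of $\NN(1)$ has class $h$.
Hence
$$H^0(\PP^3,\NN(3))=H^0(\PP(\UU),2H+h)=H^0\big(Q,(\Sym^2\UU^\vee)(1)\big).$$
The section defining $C$ is thus a general symmetric form
$q:\UU\otimes\UU\to\OO_Q(1)$. By $(*)$,
$$X=\{q(x,x)=0\}\subset\PP(\UU),\qquad h|_X=4H-E.$$
The rank three bundle $(\Sym^2\UU^\vee)(1)$ is globally generated. So the zero
scheme of $q$ is finite and reduced, of length
$$c_3\big((\Sym^2\UU^\vee)(1)\big)=2h\cdot\big(4c_2(\UU)+3h^2\big)=20.$$

Let $P$ be the total space of $(\bigwedge^2\UU^\vee)(1)\cong\OO_Q(2)$. It
carries a tautological skew form $w$, and we set $M=q+w$. In a local frame,
$$M=\begin{pmatrix}a&b+w\\b-w&c\end{pmatrix},\qquad
Y=\{\det M=0\}=\{w^2=b^2-ac\}.$$
Complete $x$ to a local frame $x,x'$ of $\UU$. The equations of $X_M$ are
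$q(x,x)=0$ and $w(x',x)=-q(x',x)$. The second one merely determines $w$, so
$X_M=X$. The involution $w\mapsto-w$ exchanges $M$ and $M^T$. It therefore
identifies $X^+:=X_{M^T}$ with $X$, compatibly with the projections to $\PP^3$.

The scheme $\Sigma=\{q=w=0\}$ consists of twenty reduced points, so Lemma
\ref{transpose} applies with $n=2$ and $\LL=\OO_Q(1)$. This gives (2). The
branch surface $\{b^2=ac\}\in|\OO_Q(4)|$ is singular only below the singular
points of $Y$. There $a,b,c$ are local coordinates on $Q$, so it has twenty
nodes. Finally $H+H^+=h+2h=3h$ once more. The statements about the 4-secants,
$B$, $J$, (I) and (II) now follow exactly as in Theorem \ref{thmACM}.
\end{proof}

\section{Mori program of $Bl_C\PP^3$ for a curve on a cubic}\label{secCubic}

\noindent
In this section all the models are obtained from the skew-symmetric matrix
\eqref{skew}. We keep the notation of \S\ref{subCubic}. Let
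$\mathbb T=\mathbb G_m^2$ be the torus with character group $\Pic X$, acting on
$\mathbb A^8$ with degrees
$$\begin{array}{c|c|c|c}
s&t&g_1,\,g_2&x=(u,v)\\ \hline
3H-E&4H-E&5H-E&H
\end{array}$$
Define $W\subset\mathbb A^8$ by the five homogeneous equations
\begin{equation}\label{W}
Mx=0,\qquad \Pf M=g_1g_2-\det N=0,
\end{equation}
and consider its open subsets
$$W^-=\{x\ne0,\ (s,t,g)\ne0\},\qquad W^+=\{(x,g)\ne0,\ (s,t)\ne0\}.$$
Let $M^*$ be the Pfaffian adjugate, the skew matrix with $M^*M=(\Pf M)I$. This
identity shows that the last equation is redundant where $x\ne0$. So by Lemma
\ref{presCubic} and $(*)$, $W^-$ is a $\mathbb T$-torsor over $X$, and each
variable is a section of the class listed for it.

\begin{lem}\label{normal}
The scheme $W^\circ=W\setminus\{s=t=g=0\}$ is a normal irreducible fivefold,
smooth outside the plane $\{x=g=0\}$. At points with $x=0$ and $g_1\ne0$, the
functions $v,s,t,g_1$ give local coordinates.
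\end{lem}

\begin{proof}
As a set, $W$ is the union of the smooth irreducible fivefold $W^-$, the
fourfold $\{s=t=g=0\}$ and the threefold $\{x=0,\ g_1g_2=0\}$. Up to sign, its
equations are the $4\times4$ Pfaffians of the skew $5\times5$ matrix
$\left(\begin{smallmatrix}0&x^T\\-x&M^*\end{smallmatrix}\right)$. A subscheme
of codimension three in affine space defined by such Pfaffians is
Cohen--Macaulay and equidimensional \cite[Thm.~2.1]{BE}. In particular $W$ is
irreducible.

The matrix $N$ vanishes when $x=0$. So at a point of $W$ with $x=0$ and
$g_1\ne0$, the equations $g_1\eps u+Nv$ and $g_1g_2-\det N$ have differentials
$g_1\eps\,du$ and $g_1\,dg_2$. This gives smoothness and the local coordinates,
and the case $g_2\ne0$ is symmetric. Normality follows from Serre's criterion.
\end{proof}

\subsection{Birational models of $X$}
For $D\in[4H-E,5H-E]$, the projective scheme $\Proj\bigoplus_m\KK[W]_{mD}$ is
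the good quotient by $\mathbb T$ of the open set where some monomial with degree
in $\ZZ_{>0}D$ is nonzero. That open set lies in $W^\circ$, so the quotient is
a normal variety. Reading the monomials off the table of degrees, we get three
quotients.
\begin{itemize}
\item For $D\in(4H-E,5H-E)$ the open set is $W^+$. We put $X^+=W^+/\mathbb T$.
\item For $D=5H-E$ the ring is generated by the sixteen monomials
$g_i,\ tx_i,\ sx_ix_j$. We call the quotient $Y\subset\PP^{15}$.
\item For $D=4H-E$ it is generated by $t,\ sx_i$ in degree one and $sg_i$ in
degree two. We call the quotient $Z\subset\PP(1^5,2^2)$. Its equations are
\eqref{W} with $s=1$.
\end{itemize}
The sixteen monomials have no common zero on $W^-$ or on $W^+$, and the last
seven have none on $W^+$. They therefore define the morphisms $f$, $f^+$ and
$\pi^+$ of \eqref{link}.

\begin{theorem}\label{thmCubic}
Theorem \ref{thmA} holds for every smooth irreducible curve $C$ of degree 10
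and genus 11 on a smooth cubic $S$. Moreover:
\begin{enumerate}[(1)]
\item $f:X\to Y\subset\PP^{15}$ is given by the complete system $|5H-E|$, and
its exceptional locus is $\ell_1\cup\ell_2$, the union of the 5-secant lines.
\item $X\dashrightarrow X^+$ is the inverse of a flip. The singularities of
$X^+$ are two terminal points of type $\frac12(1,1,1)$.
\item $Z=X(-K_X)$ is $\QQ$-factorial, and $\pi^+$ is the blow-up of an elliptic
singularity $z\in Z$ of embedding dimension 6. The exceptional divisor is the
quintic del Pezzo surface obtained from $S$ by contracting $\ell_1$ and
$\ell_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{The contractions.} Over the open subset of $Y$ where some $tx_i$ or
$sx_ix_j$ is nonzero, each of $X$, $Y$, $X^+$ is the quotient of
$W^-\cap W^+$. So $f$ and $f^+$ are isomorphisms there. The rest of $X$ is
$\{s=t=0\}$, where \eqref{W} reads $g_1u=g_2v=0$; this is $\ell_1\cup\ell_2$.
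The rest of $X^+$ is $\{x=0,\ g_1g_2=0\}$, a pair of curves
$\ell_1^+,\ell_2^+$ with homogeneous coordinates $s,t$. Both $\ell_i$ and
$\ell_i^+$ map to the point of $Y$ where only $g_i$ is nonzero.

Let $z\in Z$ be the point where only $t$ is nonzero. Then $Z\setminus\{z\}$ is
the quotient of $W^+\cap\{s\ne0\}$. So $\pi^+$ is an isomorphism over
$Z\setminus\{z\}$, and it contracts the strict transform $S^+=\{s=0\}$ of $S$
to $z$.

\smallskip\noindent
\textit{The singularities of $X^+$.} By Lemma \ref{normal}, $W^+$ is smooth. At
each of its points one of $x_i,g_i$ and one of $s,t$ are nonzero. The degrees
of such a pair form a basis of $\Pic X$, except for the pairs $(g_i,s)$, which
span a subgroup of index two. Hence $X^+$ is smooth outside the two points
where only $g_i$ and $s$ are nonzero. For $i=1$, the slice $g_1=s=1$ has local
coordinates $v,t$, on which the stabilizer $\{\pm1\}$ acts by scalars. The case
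$i=2$ is symmetric. So both points have type $\frac12(1,1,1)$, and $X^+$ is
$\QQ$-factorial and terminal.

\smallskip\noindent
\textit{The chambers.} Lemma \ref{chambers} now applies with $A=5H-E$,
$B=4H-E$ and $J=S$, and gives (I) and (II). We have $K_X\cdot\ell_i=1$. On
$X^+$ the class $A+B$ is ample and $A\cdot\ell_i^+=0$, so
$K_{X^+}\cdot\ell_i^+=-B\cdot\ell_i^+<0$. This completes (2).

\smallskip\noindent
\textit{The linear systems.} The section $s$ cuts out $S$ on $X$, and $t$ cuts
out $\ell_1+\ell_2$ on $S$. Thus the sections of $A$ vanishing on $S$ have
basis $sx_ix_j$, and the sections of $A|_S$ vanishing on $\ell_1+\ell_2$ have
basis $tx_i$. Also $g_1,g_2$ restrict to a basis of
$H^0(\OO_{\ell_1}\oplus\OO_{\ell_2})$. So $tx_i,g_i$ form a basis of
$H^0(S,A|_S)$, and the sixteen monomials form a basis of $H^0(X,A)$. Every
5-secant line has degree zero on $A$ and so is contracted by $f$. This
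completes (1).

\smallskip\noindent
\textit{The point $z$.} The class group of $Z$ is $\Pic X/\ZZ S\cong\ZZ$, so
the projective variety $Z$ is $\QQ$-factorial. In the chart $t=1$, the map
$\pi^+$ is the restriction of $(x,g,s)\mapsto(sx,sg)$, which is the blow-up of
the origin of $\mathbb A^6$. Hence $\pi^+$ is the blow-up of $z$, and
$S^+\subset\PP^5$ is the projectivized tangent cone. It is the image of $S$
under $(tx:g)$, that is, under the complete system $|-K_S+\ell_1+\ell_2|$. So
it is the stated del Pezzo surface in its anticanonical embedding. It spans
$\PP^5$ and its general hyperplane section is a smooth elliptic curve, which
proves (3).
\end{proof}

\subsection{The anticanonical image}
It remains to compare $Z$ with its projection to $\PP^4$.

\begin{proof}[Proof of Corollary \ref{corB}]
Since $h^0(S,\ell_1+\ell_2)=1$, restriction to $S$ shows that $sx_i,t$ form a
basis of $H^0(X,-K_X)$. By the relation $tF_3=sF_4$, they map $X$ to
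$$Y_0=\{(x:t)\in\PP^4\mid tF_3(x)=F_4(x)\},$$
and projection from $p=(0:1)$ is a birational inverse. The point $p$ is a
triple point whose projectivized tangent cone is the smooth cubic $S$, so it is
elliptic.

Any other singular point lies over $\{F_3=F_4=0\}$. Take formal coordinates
$F_3,a,b$ on $\PP^3$ and write $F_4=cF_3+\varphi(a,b)$. Then $Y_0$ has the
equation $(t-c)F_3=\varphi(a,b)$. So it has one singular point over each
singular point of the curve $\{\varphi=0\}=C\cup\ell_1\cup\ell_2$, and a node
over each node. The class $C=2H+(H-\ell_1)+(H-\ell_2)$ is base-point free on
$S$, so a general $C$ meets each $\ell_i$ transversally in five points. This
gives ten nodes.

Finally, $Y_0$ contains the planes $\{u=0\}$ and $\{v=0\}$, which meet only at
$p$. If a multiple of one were Cartier, it would meet the other in a curve.
Hence $Y_0$ is not $\QQ$-factorial.
\end{proof}

\begin{thebibliography}{BCLR}

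\bibitem[BL]{BL} J.~Blanc and S.~Lamy, \textit{Weak Fano threefolds obtained by
blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math.
Soc. \textbf{105} (2012), 1047--1075; arXiv:1106.3716.

\bibitem[BCLR]{BCLR} C.~Brodie, A.~Constantin, A.~Lukas and F.~Ruehle,
\textit{Flops for complete intersection Calabi--Yau threefolds},
arXiv:2112.12106.

\bibitem[BCZ]{BCZ} G.~Brown, A.~Corti and F.~Zucconi, \textit{Birational
geometry of 3-fold Mori fibre spaces}, arXiv:math/0307301.

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \textit{Algebra structures for
finite free resolutions, and some structure theorems for ideals of codimension
3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[Cam]{Cam} L.~Campo, \textit{Sarkisov links for index 1 Fano 3-folds in
codimension 4}, arXiv:2011.12209.

\bibitem[CM]{CM} J.~Cutrone and N.~Marshburn, \textit{Towards the
classification of weak Fano threefolds with $\rho=2$}, Cent. Eur. J. Math.
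\textbf{11} (2013), 1552--1576.

\bibitem[DZ]{DZ} T.~Duarte Guerreiro and S.~Zikas, \textit{On Mori dreamness of
blowups along space curves}, arXiv:2509.10148.

\bibitem[Harr]{Harris} J.~Harris, \textit{Algebraic geometry: a first course},
Grad. Texts in Math. 133, Springer, 1992.

\bibitem[Hart]{Har} R.~Hartshorne, \textit{Stable vector bundles of rank 2 on
$\PP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem[JL]{JL} Q.~Jiang and N.~C.~Leung, \textit{Derived category of
projectivizations and flops}, arXiv:1811.12525.

\bibitem[LLV]{LLV} M.~Leal, C.~Lozano Huerta and M.~Vite, \textit{Explicit
birational geometry of determinantal quartic 3-folds}, arXiv:2504.14461.

\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \textit{Vector
bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser, 1980.

\bibitem[Pet]{Pet} K.~F.~Pettersen, \textit{On nodal determinantal quartic
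hypersurfaces in $\PP^4$}, Ph.D. thesis, University of Oslo, 1998.

\bibitem[Zik]{Zik} S.~Zikas, \textit{Sarkisov links with centres space curves
on smooth cubic surfaces}, arXiv:2012.04049.

\end{thebibliography}

\end{document}
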